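\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Can}{\mathbf{C}}
\newcommand{\alb}{\mathsf{X}}
\newcommand{\A}{\mathsf{A}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Finite generation for $\Z^d$-subshifts]{A short proof of finite generation for derived full groups of $\Z^d$-subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Chornyi, Juschenko and Nekrashevych that the topological full group of a minimal faithful $\Z^d$-subshift has a finitely generated derived subgroup. The proof needs only freeness of the action and textbook properties of finite alternating groups.
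\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify one of the standard constructions of finitely generated infinite simple groups. Given an action of $\Z^d$ on a Cantor set, its \emph{topological full group} $[[\Z^d]]$ consists of the homeomorphisms that agree near every point with some element of $\Z^d$.

For $d=1$, Matui, \cite{Mat06}, proved that the derived subgroup of this group is simple if the action is minimal, and finitely generated if the action is moreover a subshift. Juschenko and Monod, \cite{JM}, then showed that these groups are amenable. Simplicity was extended to all $d$ in \cite{Mat15}, and finite generation by Chornyi, Juschenko and Nekrashevych in \cite{CJN}. Their theorem is the following.

\begin{theorem}\label{main}
Let $\Z^d$ act minimally and faithfully on a Cantor set, and suppose that the action is conjugate to a subshift of $\alb^{\Z^d}$, where $\alb$ is a finite alphabet. Then the derived subgroup $[[\Z^d]]'$ is finitely generated.
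\end{theorem}

The known proofs have two parts. The first shows that the subgroup $\A$ generated by $3$-cycles of clopen sets is finitely generated. In \cite{CJN} this takes an induction on the size of patches and another on the dimension. Nekrashevych, \cite{Nek}, proves it for all expansive groupoids with infinite orbits by means of multisections; see also the survey \cite{Kat}. The second part is the equality $\A=[[\Z^d]]'$. Both papers deduce it from Matui's simplicity theorem, \cite[Theorem~4.7]{Mat15}, which rests in turn on almost finiteness and on comparison of clopen sets by invariant measures.

We shorten both parts. For the first, we observe that the clopen sets over which our generators produce a fixed finite alternating group form a Boolean algebra, because that group is perfect, and that this algebra is shift-invariant, because that group is simple. So it contains all clopen sets, and no induction on patches is needed. For the second, we show directly that any two elements commute modulo $\A$, using one partition into towers. The simplicity theorem, invariant measures and comparison do not appear. Minimality serves only to show that the action is free, so we obtain the conclusion of Theorem~\ref{main} for \emph{every free subshift}, with explicit generators.

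Several ingredients are borrowed. Taking commutators to intersect clopen sets goes back to \cite{Mat06}. The form of this device that uses perfectness, as well as the group $\A$ and its normality, is from \cite[Section~3]{Nek}. Matte Bon and Triestino, \cite{MBT}, use similar rules for intersecting and shifting charts, with Thompson's group $F'$ in place of an alternating group. The description of subshifts by invariant Boolean algebras is standard, see \cite{Cor}. Lemma~\ref{lem:free} is in \cite{CJN}. Lemma~\ref{lem:tiling} is a weak form of almost finiteness, \cite[Lemma~6.3]{Mat12}, and we prove it by Voronoi cells, as in Forrest, \cite{For}. Shrinking the support of an element by a permutation of tower levels is Matui's idea, \cite[Lemma~7.10]{Mat12}, \cite[Section~4.1]{Mat15}, and conjugating supports apart is classical, \cite{Eps}. What we add is the argument for shift-invariance in Proposition~\ref{pr:fg} and the direct route to Proposition~\ref{pr:derived}.

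\section{Generators of the derived subgroup of $[[\Z^d]]$}

We write $x+v$ for the image of a point $x$ under $v\in\Z^d$, and $\|v\|$ for the Euclidean norm.

\begin{lemma}\label{lem:free}
A minimal faithful action of $\Z^d$ on a Cantor set is free.
\end{lemma}

\begin{proof}
The fixed points of $v\ne0$ form a closed set, which is invariant since $\Z^d$ is abelian. It is proper by faithfulness, hence empty by minimality.
\end{proof}

From now on $d\ge 1$, and $\Can\subset\alb^{\Z^d}$ is any closed invariant set on which $\Z^d$ acts freely.

A \emph{tower} $(U,E)$ consists of a clopen \emph{base} $U\subset\Can$ and a finite \emph{shape} $E\subset\Z^d$ such that the \emph{levels} $U+e$, $e\in E$, are pairwise disjoint. By freeness and compactness, every clopen set can be cut into finitely many bases of towers of a prescribed shape. By cutting further, we can make any given elements of $[[\Z^d]]$, finite in number, act on each level by translations.

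We regard $\Sym(E)$ and $\Alt(E)$ as groups of permutations of $\Z^d$ that fix all points outside $E$. For a tower $(U,E)$ and $\sigma\in\Sym(E)$, define $\sigma_U\in[[\Z^d]]$ by
\[\sigma_U(x+e)=x+\sigma(e)\qquad(x\in U,\ e\in E),\]
and let it fix the points outside $U+E$. It depends only on $\sigma$ and $U$. Let $\A$ be the group generated by the elements $\sigma_U$, for all towers $(U,E)$ and all $\sigma\in\Alt(E)$. For $v\in\Z^d$, the translate $\sigma^v\in\Sym(E+v)$ is given by $\sigma^v(e+v)=\sigma(e)+v$.

\begin{lemma}\label{lem:rules}
Let $(U,E)$ be a tower, let $V,W\subset U$ be clopen, and let $\sigma,\tau\in\Sym(E)$ and $v\in\Z^d$. Then
\begin{gather}
(\sigma\tau)_U=\sigma_U\tau_U,\qquad \sigma_U=\sigma_V\,\sigma_{U\setminus V},\label{eq:product}\\
[\sigma_V,\tau_W]=[\sigma,\tau]_{V\cap W},\qquad
\tau_U\,\sigma_V\,\tau_U^{-1}=(\tau\sigma\tau^{-1})_V,\label{eq:comm}\\
\sigma_{U+v}=(\sigma^v)_U.\label{eq:shift}
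\end{gather}
\end{lemma}

\begin{proof}
The set $U+E$ is the disjoint union of the copies $x+E$ of $E$, for $x\in U$. On such a copy $\sigma_V$ acts as $\sigma$ if $x\in V$, and trivially otherwise. This gives \eqref{eq:product} and \eqref{eq:comm}. Both sides of \eqref{eq:shift} send $x+v+e$ to $x+v+\sigma(e)$ for $x\in U$, $e\in E$, and fix all other points.
\end{proof}

Put $Q=\{0,1,2,3,4\}^d$ and $S=\{s\in\Z^d:\|s\|\le1\}$. Since $|Q|\ge5$, the group $\Alt(Q)$ is simple and perfect. Choose a finite partition $\mathcal P$ of $\Can$ into bases of towers of shape $Q$, so fine that the letter at the origin is constant on each piece. Then the translates of the pieces generate the Boolean algebra of clopen subsets of $\Can$.

\begin{proposition}\label{pr:fg}
The group $\A$ is generated by the finite set
\[\{\sigma_{P\cap(P'+s)}\;:\;\sigma\in\Alt(Q),\ P,P'\in\mathcal P,\ s\in S\}.\]
\end{proposition}

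\begin{proof}
Let $H\le\A$ be the group generated by this set. Call a clopen set $U$ \emph{good} if $\sigma_{P\cap U}\in H$ for all $P\in\mathcal P$ and $\sigma\in\Alt(Q)$. The sets $P+s$, for $P\in\mathcal P$ and $s\in S$, are good by definition. If $U$ is good and $(U,Q)$ is a tower, then $\sigma_U=\prod_{P}\sigma_{P\cap U}\in H$ for all $\sigma\in\Alt(Q)$. In particular $\sigma_P\in H$.

\emph{The good sets form a Boolean algebra.} Let $U$ and $V$ be good. The complement of $U$ is good, since $\sigma_{P\setminus U}=\sigma_{P\cap U}^{-1}\sigma_P$. The set $U\cap V$ is good, since
\[[\sigma,\tau]_{P\cap U\cap V}=[\sigma_{P\cap U},\tau_{P\cap V}]\in H\]
for $\sigma,\tau\in\Alt(Q)$, and commutators generate $\Alt(Q)$.

\emph{This algebra is shift-invariant.} Let $U$ be good, let $s\in S$ and $P\in\mathcal P$, and put $V=P\cap(U+s)$. We have to show that the subgroup
\[N=\{\sigma\in\Alt(Q)\;:\;\sigma_V\in H\}\]
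is all of $\Alt(Q)$. It is normal by \eqref{eq:comm}, because $V\subset P$ and $\tau_P\in H$ for all $\tau\in\Alt(Q)$. So it suffices to show that $N$ is non-trivial. The set $Q\cap(Q-s)$ has at least four points; let $\sigma$ be a $3$-cycle on it, so that $\sigma,\sigma^s\in\Alt(Q)$. The set $V-s=(P-s)\cap U$ is good, and is the base of a tower of shape $Q$. Hence $\sigma_V=(\sigma^s)_{V-s}\in H$, that is, $\sigma\in N$.

Thus all translates of the pieces of $\mathcal P$ are good, and therefore all clopen sets are good. So $\sigma_U\in H$ for every tower $(U,Q)$ and every $\sigma\in\Alt(Q)$. By \eqref{eq:shift}, the same holds with any translate of $Q$ in place of $Q$.

Finally, let $(U,E)$ be any tower and $\sigma\in\Alt(E)$. Take a cube $K\subset\Z^d$ containing $E\cup Q$. After cutting $U$ and using \eqref{eq:product}, we may assume that $(U,K)$ is a tower. Recall that, for fixed distinct $a,b\in Y$, the $3$-cycles $(a\ b\ y)$, $y\in Y\setminus\{a,b\}$, generate $\Alt(Y)$. Hence $\Alt(Y)$ and $\Alt(Z)$ generate $\Alt(Y\cup Z)$ whenever $|Y\cap Z|\ge2$. Sliding $Q$ over $K$ by unit steps, we see that the groups $\Alt(Q+v)$ with $Q+v\subset K$ generate $\Alt(K)$. Therefore $\sigma_U\in H$.
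\end{proof}

It remains to identify $\A$ with the derived subgroup. For this we need towers in which at least half of the levels are far from the boundary. Given $r\ge1$, the \emph{$r$-interior} of $E\subset\Z^d$ is
\[E^\circ=\{z\in E\;:\;z+v\in E\text{ for all }v\in\Z^d\text{ with }\|v\|\le r\}.\]

\begin{lemma}\label{lem:tiling}
For every $r\ge1$ there are finitely many towers $(U_i,E_i)$ whose levels together partition $\Can$ and whose shapes satisfy $|E_i^\circ|\ge|E_i|/2>0$.
\end{lemma}

\begin{proof}
Put $R=4d(r+\sqrt d)$ and $B=\{v\in\Z^d:\|v\|\le R\}$. Cut $\Can$ into bases $W_1,\dots,W_m$ of towers of shape $B$, and define
\[M_0=\emptyset,\qquad M_j=M_{j-1}\cup\bigl(W_j\setminus(M_{j-1}+B)\bigr).\]
The clopen set $M=M_m$ satisfies $M+B=\Can$, and $\|u\|>R$ whenever $u\neq0$ and both $x$ and $x+u$ lie in $M$.

We attach each point to a nearest point of $M$ in its orbit. Namely, list $B$ in order of non-decreasing norm, and for $y\in\Can$ let $\rho(y)$ be the first vector $v$ with $y-v\in M$. For $x\in M$ put $E(x)=\{e\in B:\rho(x+e)=e\}$; this set contains $0$. Each point of $\Can$ is uniquely of the form $x+e$ with $x\in M$ and $e\in E(x)$. As $\rho$ is locally constant, $E(x)$ takes its finitely many values $E_i$ on clopen sets $U_i\subset M$. So the pairs $(U_i,E_i)$ are towers whose levels partition $\Can$.

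Fix $x\in M$, and put $E=E(x)$ and $L=\{u\ne0:x+u\in M\}$. For $z\in\Z^d$, the vector $\rho(x+z)$ is a shortest one among $z$ and the vectors $z-u$, $u\in L$. Consequently the inequalities
\[2\langle z,u\rangle\le\|u\|^2\qquad(u\in L)\]
hold for every $z\in E$, and a point $z\in\Z^d$ that satisfies all of them strictly lies in $E$.

Let $\lambda=1-\frac1{2d}$ and $I=[-\frac12,\frac12]^d\subset\R^d$. We claim that $\lambda(E+I)\subset E^\circ+I$. Let $p\in\lambda(e+I)$ with $e\in E$, and choose $z\in\Z^d$ with $p\in z+I$. Then $\|z-\lambda e\|\le\sqrt d$. For $u\in L$ and $v\in\Z^d$ with $\|v\|\le r$ we get
\[2\langle z+v,u\rangle\le 2\lambda\langle e,u\rangle+2(r+\sqrt d)\|u\|
\le\lambda\|u\|^2+\frac{R}{2d}\|u\|<\|u\|^2.\]
So $z\in E^\circ$, which proves the claim. Comparing volumes gives $|E^\circ|\ge\lambda^d|E|\ge|E|/2$.
\end{proof}

Together with Lemma~\ref{lem:free} and Proposition~\ref{pr:fg}, the next statement proves Theorem~\ref{main}.

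\begin{proposition}\label{pr:derived}
We have $[[\Z^d]]'=\A$.
\end{proposition}

\begin{proof}
Since $\Alt(E)=\Sym(E)'$, we have $\A\le[[\Z^d]]'$. To see that $\A$ is normal, take $g\in[[\Z^d]]$, a tower $(U,E)$ with $U\neq\emptyset$, and $\sigma\in\Alt(E)$. After cutting $U$, we may assume that $g(x+e)=x+\phi(e)$ for all $x\in U$, $e\in E$, where $\phi\colon E\to\Z^d$ is injective. Then $(U,\phi(E))$ is a tower, and $g\sigma_Ug^{-1}=(\phi\sigma\phi^{-1})_U\in\A$.

We now show that any $g,h\in[[\Z^d]]$ commute modulo $\A$. Choose $r\ge1$ such that $g$ and $h$ move every point by a vector of norm at most $r$. Take the towers $(U_i,E_i)$ of Lemma~\ref{lem:tiling}, and cut their bases into non-empty pieces so that $g$ and $h$ act on each level by translations. Put $D=\bigcup_i(U_i+E_i^\circ)$.

Since $E_i^\circ\ne\emptyset$, the first coordinate is not constant on $E_i$, and the points where it is largest or smallest are not in $E_i^\circ$. Hence
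\[|E_i^\circ|\ge|E_i\setminus E_i^\circ|\ge2.\]
It follows that every injection from $E_i^\circ$, or from $E_i\setminus E_i^\circ$, into $E_i$ extends to an \emph{even} permutation of $E_i$: extend it to any permutation and, if necessary, exchange the images of two points outside its domain.

By the choice of $r$, there are injections $\phi_i\colon E_i^\circ\to E_i$ with $g(x+e)=x+\phi_i(e)$ for $x\in U_i$, $e\in E_i^\circ$. Extend them to $\alpha_i\in\Alt(E_i)$. Then $a=\prod_i(\alpha_i)_{U_i}\in\A$ agrees with $g$ on $D$. Likewise some $b\in\A$ agrees with $h$ on $D$. The same construction, applied to arbitrary injections $E_i\setminus E_i^\circ\to E_i^\circ$, gives $c\in\A$ with $c(\Can\setminus D)\subset D$.

The element $a^{-1}g$ moves only points outside $D$, while $c(b^{-1}h)c^{-1}$ moves only points of $D$. So these two elements commute. Their images in $[[\Z^d]]/\A$ are those of $g$ and $h$. Thus the quotient is abelian, and $[[\Z^d]]'\le\A$.
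\end{proof}

\begin{thebibliography}{99}

\bibitem{CJN}\textsc{Chornyi, M., Juschenko, K., Nekrashevych, V.}, {\it On topological full groups of $\Z^d$-actions}, arXiv:1602.04255 (2016).

\bibitem{Cor}\textsc{de Cornulier, Y.}, {\it Groupes pleins-topologiques (d'apr\`es Matui, Juschenko, Monod, \ldots)}, S\'eminaire Bourbaki, exp.~1064 (2013), arXiv:2002.09342.

\bibitem{Eps}\textsc{Epstein, D. B. A.}, {\it The simplicity of certain groups of homeomorphisms}, Compositio Math. 22 (1970), 165--173.

\bibitem{For}\textsc{Forrest, A.}, {\it A Bratteli diagram for commuting homeomorphisms of the Cantor set}, Internat. J. Math. 11 (2000), 177--200.

\bibitem{JM}\textsc{Juschenko, K., Monod, N.}, {\it Cantor systems, piecewise translations and simple amenable groups}, Ann. of Math. 178 (2013), 775--787.

\bibitem{Kat}\textsc{Katzlinger, L.}, {\it Topological full groups}, arXiv:1907.07424 (2019).

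\bibitem{MBT}\textsc{Matte Bon, N., Triestino, M.}, {\it Groups of piecewise linear homeomorphisms of flows}, Compositio Math. 156 (2020), 1595--1622, arXiv:1811.12256.

\bibitem{Mat06}\textsc{Matui, H.}, {\it Some remarks on topological full groups of Cantor minimal systems}, Internat. J. Math. 17 (2006), 231--251.

\bibitem{Mat12}\textsc{Matui, H.}, {\it Homology and topological full groups of \'etale groupoids on totally disconnected spaces}, Proc. London Math. Soc. 104 (2012), 27--56.

\bibitem{Mat15}\textsc{Matui, H.}, {\it Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. 705 (2015), 35--84, arXiv:1210.5800.

\bibitem{Nek}\textsc{Nekrashevych, V.}, {\it Simple groups of dynamical origin}, Ergodic Theory Dynam. Systems 39 (2019), 707--732, arXiv:1511.08241.

\end{thebibliography}

\end{document}
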